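\documentclass[aps,onecolumn,amsmath,amssymb]{revtex4}
\newcommand{\ii}{{\rm i}}
\newcommand{\dd}{{\rm d}}
\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}
\begin{document}
\title{Correlation Functions of the Spin-1/2 XXZ Chain in the N\'eel Ground States
for Segments of Arbitrary Length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $\Delta>1$ the XXZ chain has two N\'eel ground states. The known reductions of its
multiple integrals concern the average of these states. We prove that in each state
separately, and for any number of sites, every correlation function is a polynomial in
one-dimensional integrals. The staggered part is Baxter's magnetization times a polynomial in
$q$-analogues of $\zeta(3),\zeta(5),\dots$ and their derivatives. We give it explicitly for
three sites. The proof also establishes the canonical-form hypothesis of Boos and Korepin
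for every length.
\end{abstract}
\maketitle

\section{Introduction}
We consider the infinite antiferromagnetic chain
\begin{equation}
H=\sum_j\left\{S^x_jS^x_{j+1}+S^y_jS^y_{j+1}+\Delta S^z_jS^z_{j+1}\right\},\qquad S=\sigma/2,
\end{equation}
with $\Delta=\cosh\phi>1$, and put $q=e^{-\phi}$, $p=q^2$. It has two ordered ground states
$\bra\cdot\ket_\pm$, which are exchanged by spin reversal and by translation through one site.
Baxter \cite{Baxter} found their magnetization (see also \cite{IKMT}),
\begin{equation}
\bra\sigma^z_1\ket_\pm=\pm M,\qquad M=\prod_{n\ge1}\Big(\frac{1-p^n}{1+p^n}\Big)^2 .
\end{equation}
Jimbo, Miki, Miwa and Nakayashiki \cite{JMMN} wrote every correlation function on $m$ adjacent
sites, in either state, as an $m$-fold integral. A Bethe ansatz approach to such integrals was
given in \cite{KMT}.

Boos and Korepin \cite{BK1,BK2} evaluated the integrals for the emptiness formation probability
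at $\Delta=1$ and $m\le4$. They brought the integrand to a canonical form whose poles join
disjoint pairs of variables, and they put forward the hypothesis that this can be done for every
$m$. The case $m=5$ was treated in \cite{BKNS}. Takahashi, Kato and Shiroishi \cite{TKS} carried
the method over to $\Delta>1$ and obtained the second-neighbor correlations as one-dimensional
integrals. The case $m=4$ followed in \cite{KSTS}.

General $m$ was then reached by a different route, based on functional equations
\cite{BKS,BJMST1}. Boos, Jimbo, Miwa, Smirnov and Takeyama \cite{BJMST2} proved a factorized
formula for all $m$ in the massive region. The fermionic basis \cite{HGS,JMS} extended
factorization to finite temperature, magnetic field and a disorder parameter, and it has produced
explicit fourth-neighbor correlations \cite{GKW}. Recently Fukai \cite{Fukai} derived factorized
formulas from local conservation laws in nondegenerate eigenstates of the translation operator
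and the conserved charges.

The ground-state formulas of \cite{TKS,KSTS,BJMST2} describe the average
$\frac12(\bra\cdot\ket_++\bra\cdot\ket_-)$, in which every operator odd under spin reversal has
expectation zero. The formulas for $\bra\sigma^z_1\sigma^z_2\sigma^z_3\ket$ in \cite{BGKS,Fukai}
also refer to translation-invariant states. To our knowledge, no odd correlation function of the
N\'eel states beyond $M$ has been reduced to one-dimensional integrals.

In this paper we carry out the reduction for all operators and all $m$, in each N\'eel state.
The main step is a proof of the Boos--Korepin hypothesis, which works for the odd part as well as
for the even part. As applications we complete the three-site density matrix of \cite{TKS} and
determine the form of all odd correlations as $\Delta\to1$. Like \cite{TKS}, we take the integral
formula and the standard symmetries of the states as our starting point.

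\section{Multiple integral formula}
Let $E_{\epsilon'\epsilon}$ be the $2\times2$ matrix units and
\begin{equation}
F_\pm=\bra E_{\epsilon'_1\epsilon_1}\otimes\cdots\otimes E_{\epsilon'_m\epsilon_m}\ket_\pm .
\end{equation}
Put ${\cal A}=\{j:\epsilon'_j=+\}$, ${\cal B}=\{j:\epsilon_j=-\}$, $s=|{\cal A}|$ and
$r=|{\cal B}|$. Then $F_\pm=0$ unless $s+r=m$. Let $y_1<\dots<y_s$ be the elements of ${\cal A}$,
and let $y_{s+1}<\dots<y_m$ be the numbers $m+1-b$ with $b\in{\cal B}$. For $a<b$ put $f_{ab}=0$
if $a\le s<b$, and $f_{ab}=1$ otherwise. The rational part of the integrand is
\begin{equation}
R=\frac{\prod_{j=1}^m(pz_j-1)^{m-y_j}(z_j-1)^{y_j-1}}{\prod_{a<b}(z_b-p^{f_{ab}}z_a)} .
\label{R}
\end{equation}
With $(z;p)=\prod_{n\ge0}(1-zp^n)$ and $\theta(z)=(z;p)(p/z;p)$ we define
\begin{align}
W_t&=(p;p)^{m(m+1)}\,
\frac{\prod_{a<b}z_b\,\theta(z_a/z_b)}{\prod_j z_j^{m-1}\theta(1/z_j)^m}\,
\frac{\theta\big(t/(z_1\cdots z_m)\big)}{\theta(-1)},\label{W}\\
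I_t[f]&=\oint\prod_{j=1}^m\frac{\dd z_j}{2\pi\ii z_j}\,W_t\,f ,
\end{align}
where the contours are circles in $1<|z_j|<1/p$. As explained in Appendix \ref{AW}, the formula
of \cite{JMMN} reads
\begin{equation}
F_\pm=q^{\sum_j(y_j-j)-rs}\Big(I_{-1}[R]\pm(-1)^rI_{1}[R]\Big).\label{F}
\end{equation}
The first term is the integral studied in \cite{TKS}. The second is the staggered part.

The weight $W_t$ is antisymmetric and is multiplied by $t$ under $z_j\to pz_j$. It vanishes at
$z_b=p^kz_a$ for every integer $k$. Its only poles are at $z_j\in p^{\mathbb Z}$, and they have
order at most $m$. Let $g$ be a Laurent polynomial divided by pairwise non-proportional factors
$z_b-p^kz_a$. These factors cause no singularity of $W_tg$, and the following replacements
preserve $I_t$:
\begin{align}
g(\dots,z_a,\dots,z_b,\dots)&\sim-g(\dots,z_b,\dots,z_a,\dots),\label{r1}\\
(z_j-1)^m\,g(\dots,z_j,\dots)&\sim t\,(pz_j-1)^m\,g(\dots,pz_j,\dots).\label{r2}
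\end{align}
For (\ref{r2}), shrink the $z_j$ contour by the factor $p$. The only pole on the way is $z_j=1$,
and it is cancelled. At $t=-1$ these are the rules of \cite{BK2,TKS}. We write $\sim$ for the
linear equivalence that they generate.

For $t=\pm1$ the weight is a determinant (Appendix \ref{AW}):
\begin{equation}
W_t=\frac{M_t}{c_m}\det\big[w_{m-i}(z_j)\big]_{i,j=1}^m,\qquad
w_i(z)=\sum_{k\in\mathbb Z}\hat w_i(k)z^{-k},\qquad c_m=\prod_{i=0}^{m-1}i! .\label{det}
\end{equation}
For $t=-1$ we have $M_{-1}=1$ and $\hat w_i(k)=k^i/(1+p^k)$. For $t=1$ we have $M_1=M/2$ and
\begin{equation}
\hat w_0(k)=\delta_{k0};\qquad
\hat w_i(0)=0,\quad \hat w_i(k)=\frac{k^i}{1-p^k}\quad(i\ge1,\ k\ne0).\label{wodd}
\end{equation}

The parameter $t$ plays the part of the disorder parameter of \cite{HGS,JMS}. The expectation
values considered there are normalized, which here corresponds to dividing $I_t$ by
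$\theta(t)/\theta(-1)$. The staggered part lies at $t=1$, where this factor vanishes. It may be
possible to recover it from that formalism as a residue. We do not use this route.

\section{Reduction to one-dimensional integrals}
\subsection{General $m$}
We call a function {\it canonical} if it is a finite linear combination of terms
\begin{equation}
\prod_{j=1}^l\frac{z_{2j-1}^{\,d_j+1}}{z_{2j}-z_{2j-1}}\prod_{j=2l+1}^m z_j^{k_j},
\qquad 0\le l\le m/2,\quad d_j,k_j\in\mathbb Z .\label{can}
\end{equation}

\medskip\noindent{\bf Theorem 1.} {\it For every $m$ and for $t=\pm1$, each integrand (\ref{R})
is brought to canonical form by finitely many applications of (\ref{r1}) and (\ref{r2}).
The coefficients belong to $\mathbb Q(p)$ and have no poles in $0<p<1$.}\medskip

The proof, given in Appendix \ref{AC}, is constructive. It also applies to the isotropic
integrand, for which the statement is the hypothesis of \cite{BK2}.

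To integrate the canonical form we need the functions
\begin{align}
\alpha_k&=\sum_{n\ge1}\frac{n^{2k}p^n}{1+p^n}
=\frac{\ii}{2}\int_{-\infty+\ii/2}^{\infty+\ii/2}\frac{g_{2k}(x)\,\dd x}{\sinh\pi x}
&&(k\ge0),\label{al}\\
\beta_k&=\sum_{n\ge1}\frac{n^{2k}p^n}{1-p^n}
=-\frac{\pi}{4\phi}\int_{-\infty+\ii/2}^{\infty+\ii/2}\frac{g_{2k-1}(x)\,\dd x}{\sinh^2\pi x}
&&(k\ge1),\label{be}
\end{align}
where
\[
g_k(x)=\sum_{n\ge1}n^ke^{2\ii n\phi x}
=\Big(\frac{1}{2\ii\phi}\frac{\partial}{\partial x}\Big)^k\frac1{e^{-2\ii\phi x}-1}.
\]
The integrals are checked term by term by summing the residues at $x=\ii,2\ii,\dots$.
A dot denotes $p\,\dd/\dd p=-\frac12\dd/\dd\phi$, so $\dot\alpha_k$ and $\dot\beta_k$ are
one-dimensional integrals too. Our main result follows from Theorem 1 and the sums evaluated in
Appendix \ref{AS}.

\medskip\noindent{\bf Theorem 2.} {\it Every correlation function on $m$ adjacent sites has the
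form
\begin{equation}
F_\pm=P_{\rm e}\pm M\,P_{\rm o}.\label{main}
\end{equation}
Here $P_{\rm e}$ is a polynomial of degree at most $\lfloor m/2\rfloor$ in
$\alpha_k,\dot\alpha_k$ with $0\le k\le m-2$, and $P_{\rm o}$ is a polynomial of degree at most
$\lfloor(m-1)/2\rfloor$ in $\beta_k,\dot\beta_k$ with $1\le k\le m-2$. The coefficients belong to
$\mathbb Q(q)$ and have no poles in $0<q<1$.}\medskip

Factorization of the even part is known from \cite{BJMST2}. Here it is obtained without
inhomogeneous parameters. The statement about $P_{\rm o}$ is the new one.

\subsection{The case $m=3$}
The three-site density matrix is real and symmetric. It is invariant under rotations about the
$z$ axis and under reflection about the middle site. Besides $M$ and the even correlations of
\cite{TKS}, it therefore contains three quantities. In Appendix \ref{A3} we find
\begin{align}
\bra\sigma^z_1\sigma^x_2\sigma^x_3\ket_\pm&=\pm M\Big[24\Delta\,\dot\beta_1
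-\frac{12(2\Delta^2+1)}{\sinh\phi}\,\beta_1-\frac{\Delta}{\Delta^2-1}\Big],\label{zxx}\\
\bra\sigma^x_1\sigma^z_2\sigma^x_3\ket_\pm&=\pm M\Big[24\Delta^2\dot\beta_1
-\frac{12\Delta(2\Delta^2+1)}{\sinh\phi}\,\beta_1-\frac{1}{\Delta^2-1}\Big],\label{xzx}\\
\bra\sigma^z_1\sigma^z_2\sigma^z_3\ket_\pm&=\pm M\Big[-16(\Delta^2+2)\,\dot\beta_1
+\frac{72\Delta}{\sinh\phi}\,\beta_1+\frac{3\Delta^2-1}{\Delta^2-1}\Big],\label{zzz}
\end{align}
where
\begin{equation}
\beta_1=\frac{\pi}{16\phi}\int_{-\infty+\ii/2}^{\infty+\ii/2}
\frac{\dd x}{\sinh^2\pi x\,\sin^2\phi x},\qquad
\dot\beta_1=-\frac12\frac{\dd\beta_1}{\dd\phi}=\sum_{n\ge1}\frac{n^3}{4\sinh^2n\phi}.
\end{equation}

\section{Limiting cases and conclusion}
We first give two independent checks of (\ref{zxx})--(\ref{zzz}). In a ground state the
commutator $[H,\sigma_1^+\sigma_2^--\sigma_1^-\sigma_2^+]$ has expectation zero. With the
symmetries above this gives
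\begin{equation}
\bra\sigma^x_1\sigma^z_2\sigma^x_3\ket_+-\Delta\bra\sigma^z_1\sigma^x_2\sigma^x_3\ket_+=M .
\end{equation}
Equations (\ref{zxx}) and (\ref{xzx}) satisfy this relation, which was not used to derive them.

For small $q$ we have $\beta_1=p+5p^2+10p^3+21p^4+\cdots$, and the three brackets become
\begin{equation}
-2q+O(q^3),\qquad 2q^2+O(q^4),\qquad -1-4q^4+O(q^6).
\end{equation}
These agree with perturbation theory around the configuration $\uparrow\downarrow\uparrow$ on
sites $1,2,3$. There the exchange of two neighboring spins has amplitude $-q$ at leading order,
which gives the first two values. For the third,
$\frac14(M+\bra\sigma^z_1\sigma^z_2\sigma^z_3\ket_+)$ is the probability of
$\uparrow\uparrow\uparrow$ minus that of $\downarrow\downarrow\downarrow$. Its leading term
$-q^4$ comes from exchanges on the bonds $(0,1)$ and $(3,4)$.

As $\Delta\to1$ the magnetization $M$ tends to zero. The ratios of the other odd correlations to
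$M$ obey the following statement, proved in Appendix \ref{AI}.

\medskip\noindent{\bf Theorem 3.} {\it For every correlation function on $m$ adjacent sites,
$(F_+-F_-)/M$ converges as $\Delta\to1+$. The limit is a polynomial in
$\zeta(3),\zeta(5),\dots,\zeta(2m-3)$ with rational coefficients and degree at most
$\lfloor(m-1)/2\rfloor$.}\medskip

In contrast with the even part \cite{BK1,BJMST1}, $\ln2$ is not needed. For $m=3$ we insert
\[
\beta_1=\frac{\zeta(3)}{4\phi^3}-\frac1{24\phi}+\frac{\phi}{720}+O(\phi^3),\qquad
\dot\beta_1=\frac{3\zeta(3)}{8\phi^4}-\frac1{48\phi^2}-\frac1{1440}+O(\phi^2).
\]
All poles cancel, and
\begin{equation}
\frac{\bra\sigma^z_1\sigma^x_2\sigma^x_3\ket_+}{M}\to\frac4{15}-\frac45\zeta(3),\qquad
\frac{\bra\sigma^x_1\sigma^z_2\sigma^x_3\ket_+}{M}\to\frac{19}{15}-\frac45\zeta(3),\qquad
\frac{\bra\sigma^z_1\sigma^z_2\sigma^z_3\ket_+}{M}\to\frac95-\frac{12}5\zeta(3).
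\end{equation}
The third limit equals twice the first plus the second. This is the relation required if the
staggered part becomes the $z$ component of an $SU(2)$ vector, and it provides a further check.

We have shown that the reduction found in \cite{TKS} for second neighbors holds for segments of
any length and in each of the two ordered states. The broken symmetry adds only the factor $M$ and
the integrals $\beta_k,\dot\beta_k$. The coefficients are produced by a finite algorithm. A closed
expression for them at general $m$ remains to be found.

\appendix
\section{The weight function}\label{AW}
In Eq.~(3.2) of \cite{JMMN} take all spectral parameters equal to $1$, and $x=q^4$, $y=q^{-1}$.
The function $h$ of that paper then satisfies $(1-z)h(z)=\theta(z)$. With
$X=1/(\eta_1\cdots\eta_m)$, the triple product identity turns the last factor of the formula into
\[
\frac{\sum_{k\equiv i\,({\rm mod}\,2)}X^kp^{k(k-1)/2}}
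{\sum_{k\equiv i\,({\rm mod}\,2)}p^{k(k-1)/2}}
=\frac{\theta(-X)+(-1)^i\theta(X)}{\theta(-1)},
\]
where $i=0,1$ labels the state. The parameter $q$ of \cite{JMMN} is the negative of ours. Rotating
every second spin by $\pi$ about the $z$ axis maps their Hamiltonian to $2H$ and removes this sign
from the prefactor. After reversing all spins, the formula is
\begin{align}
F_\pm={}&(-1)^rq^{\sum_{\cal A}a+\sum_{\cal B}b-m(m+1)/2}
\oint\prod_j\frac{\dd\eta_j}{2\pi\ii\eta_j}\,(W_{-1}\pm W_1)(\eta)\nonumber\\
&\times\frac{\prod_{a\in\cal A}(p\xi_a-1)^{m-a}(\xi_a-1)^{a-1}
\prod_{b\in\cal B}(\zeta_b-p)^{m-b}(\zeta_b-1)^{b-1}}{\prod_{j<k}(\eta_k-p\eta_j)} .
\end{align}
The list $\eta$ consists of the $\xi_a$ in increasing order of $a$, followed by the $\zeta_b$ in
decreasing order of $b$. The contours lie in $1<|\xi_a|<1/p$ and $p<|\zeta_b|<1$.

Now put
\begin{equation}
\eta_j=z_j\quad(j\le s),\qquad \eta_j=pz_j\quad(j>s).\label{eta}
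\end{equation}
The weight $W_t$ gives a factor $t^r$, the numerator gives $p^{\sum_{\cal B}(m-b)}$, and the
denominator gives $p^{rs+r(r-1)/2}$. Collecting these factors we obtain (\ref{F}).

To prove (\ref{det}), let first $t\notin p^{\mathbb Z}$. Kronecker's identity states that
\[
w_0(z):=\sum_{k\in\mathbb Z}\frac{z^{-k}}{1-tp^k}
=\frac{(p;p)^2\,\theta(t/z)}{\theta(t)\,\theta(1/z)},\qquad 1<|z|<1/p .
\]
The functions $w_i=(-z\partial_z)^iw_0$ obey $w_i(pz)=tw_i(z)$ and behave as $i!\,(z-1)^{-i-1}$ at
$z=1$. A function with this quasi-periodicity and no poles is zero, as its Laurent series shows.
Hence $w_0,\dots,w_{m-1}$ form a basis of the quasi-periodic functions whose only poles are at
$p^{\mathbb Z}$, of order at most $m$.

Being antisymmetric, $W_t$ is therefore a multiple of $\det[w_{m-i}(z_j)]$. Near $z_1=\dots=z_m=1$
both are proportional to $\prod_{a<b}(z_b-z_a)/\prod_j(z_j-1)^m$. The coefficient is
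$\theta(t)/\theta(-1)$ for $W_t$ and $c_m$ for the determinant. Thus
\begin{equation}
I_t\big[z_1^{k_1}\cdots z_m^{k_m}\big]=\frac{\theta(t)}{c_m\,\theta(-1)}\,
\frac{\prod_{a<b}(k_a-k_b)}{\prod_j(1-tp^{k_j})} .\label{mom}
\end{equation}
For $t=-1$ this is (\ref{det}).

The left side of (\ref{mom}) is continuous at $t=1$, and $\theta(t)/[(1-t)\theta(-1)]\to M/2$.
The limit is zero unless exactly one $k_j$ vanishes. In that case, expanding the Vandermonde
determinant along this variable gives the same minor as expanding $\det[\hat w_{m-i}(k_j)]$ with
the entries (\ref{wodd}). The latter determinant vanishes in all other cases. This proves
(\ref{det}) for $t=1$.

\section{Integrals of canonical terms}\label{AS}
Let $t=\pm1$. Choose the radii so that $|z_1|<\dots<|z_m|$, and expand each pair in (\ref{can}) by
$u^{d+1}/(v-u)=\sum_{n\ge1}u^{d+n}v^{-n}$. Then expand (\ref{det}) in $2\times2$ minors for the
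pairs and single entries for the remaining variables. We find that $I_t/M_t$ is a
$\mathbb Q(p)$-linear combination of products of $l$ absolutely convergent sums
\begin{equation}
S_{ij}(d)=\sum_{n\ge1}\big[\hat w_i(d+n)\hat w_j(-n)-\hat w_j(d+n)\hat w_i(-n)\big],
\qquad 0\le j<i\le m-1 .
\end{equation}
The pairs $\{i,j\}$ occurring in one product are disjoint. For $t=1$ and $j=0$ the sum is finite,
hence rational in $p$.

In the other cases put $Q(k,k')=k^ik'^j-k^jk'^i$ and $\nu_n=tp^n/(1-tp^n)$. Since $t^2=1$, for
$n>|d|$ we have
\begin{equation}
\frac1{(1-tp^{d+n})(1-tp^{-n})}=
\begin{cases}-(\nu_n-\nu_{n+d})/(1-p^d),&d\ne0,\\ -\dot\nu_n/n,&d=0.\end{cases}\label{tel}
\end{equation}
For $d\ne0$ shift the summation index in the part containing $\nu_{n+d}$, and use the antisymmetry
of $Q$. Up to finitely many terms, each rational in $p$ and regular for $0<p<1$, we get
\begin{equation}
S_{ij}(d)\equiv-\frac1{1-p^d}\sum_{n\ge1}\big[Q(d+n,-n)+Q(d-n,n)\big]\nu_n,\qquad
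S_{ij}(0)=-\sum_{n\ge1}\frac{Q(n,-n)}{n}\,\dot\nu_n .
\end{equation}
The square bracket is an even polynomial in $n$. So is
$Q(n,-n)/n=[(-1)^j-(-1)^i]\,n^{i+j-1}$. Since $i+j\le2m-3$, both have degree at most $2m-4$.
If $j\ge1$, both vanish at $n=0$.

For $t=-1$ we have $\sum n^{2k}\nu_n=-\alpha_k$, and a product has at most $\lfloor m/2\rfloor$
factors. For $t=1$ we have $\sum n^{2k}\nu_n=\beta_k$. A factor that is not rational then has
$j\ge1$, so only $k\ge1$ occurs. Each such factor uses two of the indices $1,\dots,m-1$, so there
are at most $\lfloor(m-1)/2\rfloor$ of them. With (\ref{F}) and Theorem 1, this proves Theorem 2.

\section{Canonical form for every $m$}\label{AC}
We define a class of functions that is preserved when the poles $z_b=pz_a$ are moved, step by step,
to $z_b=z_a$.

Let ${\cal L}$ be the ring of Laurent polynomials in $z_1,\dots,z_m$ over $\mathbb Q(p)$, with $p$
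an indeterminate. The only scalars by which we shall divide are integers, powers of $p$ and
$1-p^k$ with $k\ne0$. All identities therefore remain valid for each $0<p<1$.

Let $J_{ab}\subset{\cal L}$ be the ideal generated by $z_b-pz_a$ and $(z_b-1)^m$. Thus
$N\in J_{ab}$ means that $N|_{z_b=pz_a}$ is divisible by $(pz_a-1)^m$. If $a<b$ and $f_{ab}=1$,
the numerator of (\ref{R}) lies in $J_{ab}$, because
\begin{equation}
(m-y_a)+(y_b-1)\ge m .\label{wheel}
\end{equation}

A {\it labelling} gives each index $j$ a level $n_j\in\{0,1,2,\dots\}$ and one of two colors.
Its {\it edges} are the pairs of indices with different colors whose levels differ by at most one.
\begin{itemize}
\item If $n_b=n_a+1$, the edge $e=(a,b)$ is {\it vertical}. We put $\ell_e=z_b-pz_a$ and
$J_e=J_{ab}$.
\item If $n_b=n_a$, the edge is {\it horizontal}. We write $e=(a,b)$ with $a$ of the first color,
and put $\ell_e=z_b-z_a$.
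\end{itemize}
In both cases $b$ is the {\it head} of $e$. A function is {\it admissible} for the labelling if
\begin{equation}
f=\frac{N}{\prod_e\ell_e},\qquad N\in{\cal L},\qquad
N\in J_e\ \text{ for every vertical edge } e.\label{adm}
\end{equation}
We shall often use the following remark.

\medskip\noindent$(*)$ Suppose that the denominator contains only some of the $\ell_e$, each once,
and that the numerator lies in $J_e$ for the vertical edges among them. Then the function is
admissible. Indeed, multiply numerator and denominator by the missing factors, and note that
$\ell_e\in J_e$.\medskip

\subsection*{Step 1. $R$ is a sum of admissible functions}
In the variables (\ref{eta}) the factors in the denominator of $R$ are proportional to
$\eta_b-p\eta_a$ with $a<b$. We regard any subset of these factors as a graph on $\{1,\dots,m\}$.

Suppose the graph has a cycle along which the numbers of increasing and decreasing steps differ by
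$k\ne0$, and let $a$ be a vertex of the cycle. Going round the cycle shows that $(1-p^k)\eta_a$
lies in the ideal generated by its factors. This element is invertible in ${\cal L}$, so $1$ is an
${\cal L}$-linear combination of those factors. Multiplying by this expression for $1$ splits the
function into terms with fewer factors in the denominator. Their numerators are multiples of the
old numerator.

After finitely many repetitions no term has such a cycle. For each term there are then integers
$h_j\ge1$ with $h_b=h_a+1$ for every remaining factor $\eta_b-p\eta_a$. Color $j$ by the parity of
$h_j$. Put $n_j=h_j$ for $j\le s$ and $n_j=h_j-1$ for $j>s$. A remaining factor with $f_{ab}=1$ is
a vertical edge, and one with $f_{ab}=0$ is a horizontal edge. By (\ref{wheel}) and $(*)$ the term
is admissible.

\subsection*{Step 2. Separation of the top edges into disjoint pairs}
Let $f$ be as in (\ref{adm}), and let ${\mathfrak S}$ be the group of permutations that preserve
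level and color. It fixes the denominator and permutes the ideals $J_e$. By (\ref{r1}) we may
therefore assume that $N$ is antisymmetric under ${\mathfrak S}$.

Let $n$ be the highest level that occurs. If $n\ge1$, let $\Gamma$ be the set of vertical edges
with head at level $n$, and put $\gamma=p$. If $n=0$, let $\Gamma$ be the set of all edges, and put
$\gamma=1$. Then $\Gamma$ is a disjoint union of at most two complete bipartite graphs. Each side
of each graph consists of all indices of one level and one color.

A {\it matching} is a set $\mu\subset\Gamma$ of edges without common endpoints, possibly empty.
We claim that
\begin{equation}
\frac{N}{\prod_{e\in\Gamma}\ell_e}=\sum_\mu\frac{H_\mu}{\prod_{e\in\mu}\ell_e},
\qquad H_\mu\in{\cal L},\label{match}
\end{equation}
and that for $n\ge1$ we can moreover take
\begin{equation}
H_\mu=H'_\mu\prod_{(a,b)\in\mu}(z_b-1)^m,\qquad
H'_\mu\in J_e\ \text{ for every vertical } e\notin\Gamma,\label{H}
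\end{equation}
where $H'_\mu\in{\cal L}$ does not depend on the head variables of $\mu$. The proof subtracts
residues in order of decreasing depth. This device is familiar from the study of polynomials with
vanishing conditions \cite{FS,RR}.

For $P\in{\cal L}$ let $P|_\mu$ be the result of substituting $z_b=\gamma z_a$ for all
$(a,b)\in\mu$. Put $D_\mu=\prod_{e\in\Gamma\setminus\mu}\ell_e$. Assume $N\ne0$, and let $k$ be the
largest size of a matching with $N|_\mu\ne0$. Fix any matching $\mu$ of size $k$.

{\it (i) $D_\mu|_\mu$ divides $N|_\mu$.} By antisymmetry, $N$ is divisible by the product of the
Vandermonde determinants of the sides of $\Gamma$. Consider the edges outside $\mu$ that touch
$\mu$. Let $(a,b)\in\mu$, and let $a'$ and $b'$ be other vertices on the sides of $a$ and $b$.
\begin{itemize}
\item If $b'$ is unmatched, then $\ell_{ab'}|_\mu=(z_{b'}-z_b)|_\mu$.
\item If $a'$ is unmatched, then $\ell_{a'b}|_\mu=\gamma(z_a-z_{a'})$.
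\item If $(a',b')\in\mu$, then
$(\ell_{ab'}\ell_{a'b})|_\mu=\gamma(z_a-z_{a'})\,(z_{b'}-z_b)|_\mu$.
\end{itemize}
No Vandermonde factor is used twice in this list. So the product of these factors divides $N|_\mu$.
If an edge $e$ does not touch $\mu$, then $\mu\cup\{e\}$ is a larger matching, and $\ell_e$ divides
$N|_\mu$ by the choice of $k$. Such factors are coprime to each other and to those in the list.
This proves (i).

For $n=0$ we define $H_\mu=N|_\mu/D_\mu|_\mu$.

{\it (ii) Definition of $H_\mu$ for $n\ge1$.} By admissibility $N|_\mu$ is also divisible by
$(pz_a-1)^m$ for each $(a,b)\in\mu$. These factors are coprime to each other and to $D_\mu|_\mu$.
Hence
\begin{equation}
N|_\mu=H'_\mu\cdot D_\mu|_\mu\prod_{(a,b)\in\mu}(pz_a-1)^m\label{fac}
\end{equation}
with $H'_\mu\in{\cal L}$ independent of the heads of $\mu$. We define $H_\mu$ by the first equation
in (\ref{H}).

Let $(c,d)$ be a vertical edge outside $\Gamma$. Then $n_d\le n-1$ and $n_c\le n-2$. The
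substitution $|_\mu$ does not touch $z_c$ or $z_d$, so $N|_\mu\in J_{cd}$. Put $z_d=pz_c$ in
(\ref{fac}). The factors that multiply $H'_\mu$ did not contain $z_c$ before this substitution.
Those of $D_\mu|_\mu$ therefore still involve two different variables. A factor $pz_a-1$ is either
unchanged, with $a\ne c$, or becomes $p^2z_c-1$. None of them is divisible by $pz_c-1$. It follows
that $H'_\mu\in J_{cd}$, as required in (\ref{H}).

{\it (iii) Subtraction.} In both cases $(H_\mu D_\mu)|_\mu=N|_\mu$. Put
\[
N'=N-\sum_{|\mu|=k}H_\mu D_\mu .
\]
The construction commutes with ${\mathfrak S}$, so $N'$ is antisymmetric. Each $H_\mu D_\mu$ lies
in $J_e$ for every vertical $e$. This is due to the factor $(z_b-1)^m$ if $e\in\mu$, to $\ell_e$ if
$e\in\Gamma\setminus\mu$, and to $H'_\mu$ if $e\notin\Gamma$. Thus $N'$ satisfies the same
hypotheses as $N$.

If $\mu'$ is a matching of size at least $k$, then $D_\mu|_{\mu'}=0$ unless $\mu'=\mu$. Therefore
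$N'|_{\mu'}=0$. So either $N'=0$ or its value of $k$ is smaller. Induction on $k$ proves
(\ref{match}) and (\ref{H}).

\subsection*{Step 3. Lowering the levels}
We show by induction on $\sum_jn_j$ that every admissible function is equivalent to a canonical
one.

If all levels are zero, (\ref{match}) writes the function as a sum of terms whose poles join
disjoint pairs. By (\ref{r1}) we may take these pairs to be $(1,2),(3,4),\dots$. Replacing $z_{2j}$
by $z_{2j-1}$ in a numerator changes the term by one of the same kind with fewer poles. Repeating
this gives the form (\ref{can}).

Let the highest level be $n\ge1$. By Step 2 it is enough to treat
\[
f_\mu=\frac{H'_\mu\prod_{(a,b)\in\mu}(z_b-1)^m}
{\prod_{e\in\mu}\ell_e\ \prod_{e\notin\Gamma}\ell_e}.
\]
If $\mu$ is empty, no factor of the denominator joins level $n$ to another level. We rename level
$n$ as $n-1$, without changing the function. It is admissible by $(*)$, and $\sum n_j$ has
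decreased.

If $\mu$ is not empty, apply (\ref{r2}) in turn to the head of each edge of $\mu$, and give these
indices the level $n-1$. Up to constants, the factors of the denominator change as follows.
\begin{itemize}
\item For $(a,b)\in\mu$, the factor $z_b-pz_a$ becomes $z_b-z_a$, a horizontal edge.
\item A horizontal edge between two shifted indices stays horizontal.
\item A horizontal edge between a shifted index $b$ and an unshifted index $b'$ becomes
$z_{b'}-pz_b$. This is a vertical edge of the new labelling. The numerator now contains
$(pz_b-1)^m$, so it lies in $J_{bb'}$.
\item All other factors are unchanged, and so is $H'_\mu$. The conditions for the lower vertical
edges hold by (\ref{H}).
\end{itemize}
By $(*)$ the result is admissible, and $\sum n_j$ has decreased by $|\mu|$. This completes the
induction and the proof of Theorem 1.

\subsection*{The isotropic integrand}
If the rapidities are measured in units of $\ii$, the integrand and the shift rule of \cite{BK2}
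are
\[
\frac{\prod_j\lambda_j^{j-1}(\lambda_j+1)^{m-j}}{\prod_{a<b}(\lambda_b-\lambda_a-1)},\qquad
\lambda_j^m\,g(\dots,\lambda_j,\dots)\sim-(\lambda_j+1)^m\,g(\dots,\lambda_j+1,\dots).
\]
Replace ${\cal L}$ by $\mathbb Q[\lambda_1,\dots,\lambda_m]$, the factor $p^kz_j-1$ by
$\lambda_j+k$, and the factor $z_b-p^kz_a$ by $\lambda_b-\lambda_a-k$. The invertible element in
Step 1 is now the nonzero integer $k$. Steps 2 and 3 are unchanged. We obtain
$\sum_lP_l/\prod_{j\le l}(\lambda_{2j}-\lambda_{2j-1})$, where the polynomials $P_l$ have rational
coefficients. Corollaries 1 and 2 of \cite{BK2} then lower the degrees to at most $m-1$ in each
unpaired variable and $m-2$ in each pair. This proves the hypothesis of \cite{BK2} for every $m$.

\section{The staggered part for three sites}\label{A3}
Take $m=3$, $t=1$, $s=1$ and $(y_1,y_2,y_3)=(a,2,3)$ with $a=1,2,3$. Then $\epsilon=(-,-,+)$, and
$\epsilon'$ has a single $+$ at site $a$. The integrand is
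\begin{equation}
R=\frac{\varphi(z_1)\,\psi(z_2)\,(z_3-1)^2}{(z_2-z_1)(z_3-z_1)(z_3-pz_2)},\qquad
\varphi(z)=(pz-1)^{3-a}(z-1)^{a-1},\quad\psi(z)=(pz-1)(z-1).
\end{equation}
Write $I_1[R]=\frac M4G[\varphi]$, where $G$ is linear in the quadratic polynomial $\varphi$.
By (\ref{F}), $\frac12(F_+-F_-)=\frac M4q^{a-3}G[\varphi]$. For $a=1,2,3$ the left side equals,
respectively,
\begin{equation}
-\tfrac14\bra\sigma^x_1\sigma^z_2\sigma^x_3\ket_+,\qquad
-\tfrac14\bra\sigma^z_1\sigma^x_2\sigma^x_3\ket_+,\qquad
\tfrac18\big(M+\bra\sigma^z_1\sigma^z_2\sigma^z_3\ket_+\big).\label{id}
\end{equation}

For a function of two variables put $\{g(u,v)\}=\frac4MI_1[g(z_1,z_2)]$. By (\ref{det}),
\begin{equation}
\{u^kv^l\}=(k-l)\,\hat w_1(k)\,\hat w_1(l).
\end{equation}
Choose $|z_1|<|z_2|<|z_3|$. Let $C_j$ be the constant term of $R$ in $z_j$, with the other two
variables renamed $u,v$ in order. Expanding (\ref{det}) along $w_0=1$ gives
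$G[\varphi]=\{C_1-C_2+C_3\}$, where
\[
C_1=\frac{\varphi(0)\psi(u)(v-1)^2}{uv(v-pu)},\qquad
C_2=\frac{\varphi(u)(v-1)^2}{u(v-u)}\Big(\frac{\psi(u)}{v-pu}-\frac1v\Big),\qquad
C_3=\frac{\varphi(u)\psi(v)}{v-u}.
\]
We decompose into partial fractions in $v$. A term independent of $v$ does not contribute, and the
rest is
\[
p\,\varphi(u)\,v+\frac{X(u)}v+\frac{Y(u)}{v-u}+\frac{Z(u)}{v-pu},
\]
with
\begin{align*}
X&=-\frac{\varphi(0)\psi(u)+p\,\varphi(u)}{pu^2},\\
Y&=\frac{\varphi(u)(u-1)\big(-p^2u^3+3pu^2-(1+2p)u+p\big)}{(1-p)u^2},\\
Z&=\frac{(pu-1)^3(u-1)}{u^2}\Big(\frac{\varphi(0)}p+\frac{\varphi(u)}{1-p}\Big).
\end{align*}
By (\ref{r2}), $Z(u)/(v-pu)\sim Z(u/p)/(v-u)$. The last two terms thus combine into
$u\kappa(u)/(v-u)$ with $u\kappa(u)=Y(u)+Z(u/p)$. For $\varphi=1,u,u^2$ we find, respectively,
\begin{align*}
\kappa_0&=(1+p)u-(3+p)+2u^{-1},\qquad\kappa_1=u\kappa_0,\\
p\,\kappa_2&=(1+p+p^2)u^3-(1+p)(3+p)u^2+(3+5p)u-(1+3p)+pu^{-1}.
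\end{align*}
With $\rho=1/(1-p)$, the corresponding values of $\{p\varphi(u)v+X(u)/v\}$ are $2p^2\rho^2$, $0$
and $2p\rho^2/(1+p)$.

It remains to evaluate $K(d)=\{u^{d+1}/(v-u)\}=S_{21}(d)$. Equation (\ref{tel}) gives
$K(0)=2\dot\beta_1$ and
\[
K(d)=\frac1{1-p^d}\Big[6d\,\beta_1+\sum_{n=1}^dn(n-d)(2n-d)\frac{p^n}{1-p^n}\Big]\qquad(d>0).
\]
A shift of the summation index gives $K(-1)=pK(1)$. Hence
\[
K(-1)=6p\rho\beta_1,\quad K(1)=6\rho\beta_1,\quad K(2)=\frac{12\beta_1}{1-p^2},\quad
K(3)=\frac1{1-p^3}\Big(18\beta_1+\frac{2p}{1-p^2}\Big).
\]
Adding the contributions we obtain
\begin{align*}
G[1]&=6(1+3p)\rho\beta_1-2(3+p)\dot\beta_1+2p^2\rho^2,\\
G[u]&=-6(1+p)\rho\beta_1+4\dot\beta_1,\\
G[u^2]&=6(3+p)\rho\beta_1-2(3+p^{-1})\dot\beta_1+2\rho^2 .
\end{align*}
Put $U=(1+4p+p^2)\rho\beta_1-(1+p)\dot\beta_1$. Then
\begin{align*}
G[(pu-1)^2]&=6(1+p)U+4p^2\rho^2,\\
G[(pu-1)(u-1)]&=12U+2p(1+p)\rho^2,\\
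G[(u-1)^2]&=36(1+p)\rho\beta_1-2(p+10+p^{-1})\dot\beta_1+2(1+p^2)\rho^2 .
\end{align*}
Using (\ref{id}), $1+p=2q\Delta$ and $1-p=2q\sinh\phi$, we arrive at (\ref{xzx}), (\ref{zxx}) and
(\ref{zzz}), in this order.

\section{The limit $\Delta\to1$}\label{AI}
We first show that $I_1[R]/M$ stays bounded as $\phi\to0$. Put $z_j=e^{\phi+2\ii\phi x_j}$, where
the ${\rm Im}\,x_j$ are fixed distinct numbers in $(-\frac12,\frac12)$. The measure is
$\phi\,\dd x_j/\pi$, taken over one period $\pi/\phi$. For $t=1$ and $i\ge1$, Poisson summation
gives
\[
w_i=\sum_{k\ne0}\frac{k^ie^{-2\ii k\phi x}}{2\sinh k\phi}
=\phi^{-i-1}\sum_{l\in\mathbb Z}\chi_i\Big(x+\frac{l\pi}\phi\Big)-\frac{\delta_{i1}}{2\phi},
\qquad
\chi_i(x)=\Big(\frac\ii2\frac{\dd}{\dd x}\Big)^{i-1}\frac{\pi^2}{4\cosh^2\pi x}.
\]
The constant drops out of (\ref{det}) because $w_0=1$.

In each term of the determinant one variable, say $z_a$, carries $w_0$. It is integrated against a
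measure of total mass one. Since $R$ is periodic, the other integrals unfold to whole lines. Their
weights $\chi_1,\dots,\chi_{m-1}$ decay exponentially, and the overall factor is
$\phi^{-m(m-1)/2}$.

Below, $C$ denotes constants independent of $\phi\in(0,1]$. Every factor in the denominator of $R$
has modulus at least $\phi/C$, because the moduli of its two terms differ by that much. Every
linear factor of the numerator that contains $z_j$ has modulus at most $C\phi(1+|x_j|)$.

Pair the $m-1$ numerator factors containing $z_a$ with the $m-1$ denominator factors that join
$z_a$ to some $z_j$. By the triangle inequality each ratio is at most $C(1+|x_j|)$. There remain
$(m-1)^2$ factors in the numerator and $(m-1)(m-2)/2$ in the denominator. Therefore
\[
|R|\le C\,\phi^{m(m-1)/2}\prod_{j\ne a}(1+|x_j|)^m ,
\]
and $I_1[R]/M$ is bounded.

Next put $\tau=2\phi$. For $c>2k+1$,
\[
\beta_k=\int_{c-\ii\infty}^{c+\ii\infty}\frac{\dd\sigma}{2\pi\ii}\,
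\Gamma(\sigma)\zeta(\sigma)\zeta(\sigma-2k)\,\tau^{-\sigma}.
\]
Moving the contour to the left gives the asymptotic expansion
\[
\beta_k\simeq\frac{(2k)!\,\zeta(2k+1)}{\tau^{2k+1}}+\frac{\zeta(1-2k)}\tau
+\sum_{j\ge0}\frac{(-\tau)^j}{j!}\zeta(-j)\zeta(-j-2k).
\]
The same argument gives the expansion of $\dot\beta_k=-\dd\beta_k/\dd\tau$ as its termwise
derivative. For $k\ge1$ all coefficients except the first are rational.

Elements of $\mathbb Q(q)$ have Laurent expansions in $\phi$ with rational coefficients. By
Theorem 2, $P_{\rm o}$ therefore has an asymptotic Laurent expansion in $\phi$. Its coefficients
are polynomials over $\mathbb Q$ in $\zeta(3),\dots,\zeta(2m-3)$ of degree at most
$\lfloor(m-1)/2\rfloor$. Since $P_{\rm o}$ is bounded, no negative power occurs, and $P_{\rm o}$
tends to the constant term. This proves Theorem 3.

\begin{thebibliography}{99}
\bibitem{Baxter} R. J. Baxter, J. Stat. Phys. {\bf 9}, 145 (1973).
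\bibitem{IKMT} A. G. Izergin, N. Kitanine, J. M. Maillet and V. Terras, Nucl. Phys. B {\bf 554},
679 (1999), solv-int/9812021.
\bibitem{JMMN} M. Jimbo, K. Miki, T. Miwa and A. Nakayashiki, Phys. Lett. A {\bf 168}, 256 (1992),
hep-th/9205055. Equation numbers refer to the arXiv version.
\bibitem{KMT} N. Kitanine, J. M. Maillet and V. Terras, Nucl. Phys. B {\bf 567}, 554 (2000).
\bibitem{BK1} H. E. Boos and V. E. Korepin, J. Phys. A {\bf 34}, 5311 (2001).
\bibitem{BK2} H. E. Boos and V. E. Korepin, {\it Evaluation of integrals representing correlations
in XXX Heisenberg spin chain}, hep-th/0105144, Sec.~2.
\bibitem{BKNS} H. E. Boos, V. E. Korepin, Y. Nishiyama and M. Shiroishi, J. Phys. A {\bf 35}, 4443
(2002).
\bibitem{TKS} M. Takahashi, G. Kato and M. Shiroishi, J. Phys. Soc. Jpn. {\bf 73}, 245 (2004),
cond-mat/0308589.
\bibitem{KSTS} G. Kato, M. Shiroishi, M. Takahashi and K. Sakai, J. Phys. A {\bf 37}, 5097 (2004),
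cond-mat/0402625.
\bibitem{BKS} H. E. Boos, V. E. Korepin and F. A. Smirnov, Nucl. Phys. B {\bf 658}, 417 (2003).
\bibitem{BJMST1} H. Boos, M. Jimbo, T. Miwa, F. Smirnov and Y. Takeyama, {\it A recursion formula
for the correlation functions of an inhomogeneous XXX model}, hep-th/0405044.
\bibitem{BJMST2} H. Boos, M. Jimbo, T. Miwa, F. Smirnov and Y. Takeyama, Commun. Math. Phys.
{\bf 261}, 245 (2006), hep-th/0412191.
\bibitem{HGS} H. Boos, M. Jimbo, T. Miwa, F. Smirnov and Y. Takeyama, Commun. Math. Phys.
{\bf 272}, 263 (2007), hep-th/0606280.
\bibitem{JMS} M. Jimbo, T. Miwa and F. Smirnov, J. Phys. A {\bf 42}, 304018 (2009),
arXiv:0811.0439.
\bibitem{GKW} F. G\"ohmann, R. Kleinem\"uhl and A. Wei{\ss}e, J. Phys. A {\bf 54}, 414001 (2021),
arXiv:2104.10071.
\bibitem{Fukai} K. Fukai, arXiv:2611.20181 and arXiv:2612.33004 (2026).
\bibitem{BGKS} H. E. Boos, F. G\"ohmann, A. Kl\"umper and J. Suzuki, J. Phys. A {\bf 40}, 10699
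(2007), arXiv:0705.2716.
\bibitem{FS} B. L. Feigin and A. V. Stoyanovsky, hep-th/9308079.
\bibitem{RR} N. Read and E. Rezayi, Phys. Rev. B {\bf 54}, 16864 (1996).
\end{thebibliography}
\end{document}
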